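\documentclass[pra]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Exact Torsion and Black Holes in Generalized Chern-Simons Modified Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In first-order Chern-Simons (CS) modified gravity with a Nieh-Yan term, torsion obeys a nonlinear differential equation which is usually solved to low order in the CS velocity. We treat it to all orders. For an arbitrary vacuum geometry we find the exact axial torsion and its coupling to fermions. In spherical symmetry we solve the whole connection equation in radicals and obtain the exact effective action. We then classify the analytic stationary spherical vacua with a Killing horizon. Besides the solutions of general relativity there is a single family, which is given in closed form by a cubic equation and contains asymptotically flat and de Sitter black holes with torsion. Without the Nieh-Yan and cosmological terms the only asymptotically flat black hole of this class is Schwarzschild, and the canonical embedding turns its horizon into a naked singularity.
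\end{abstract}

\maketitle

\section{Introduction}

A topological density changes the equations of General Relativity (GR) once its coefficient becomes a field. For the Pontryagin density this gives Chern-Simons (CS) modified gravity \cite{JP,AYrev}. In the metric version of that theory the Schwarzschild space-time remains a solution, even if the coupling field $\theta$ grows linearly in time. This choice of $\theta$ is known as the canonical embedding.

The first-order version is a different theory \cite{BC,AY}. There the CS velocity $v=d\theta$ is a source of torsion, and torsion acts on fermions. Ertem and A\c{c}{\i}k \cite{EA} generalized it by coupling $\theta$ also to the Nieh-Yan invariant \cite{NY}, whose coupling to a scalar had been studied separately in \cite{MT}. They computed the torsion and the effective action to first order in $v$, and their main new term is an interaction of $v$ with the axial current. The source of torsion, however, contains the full curvature. The connection equation is therefore nonlinear and differential, and such formulas are only the first step of an iteration.

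Most of what is known about black holes in these theories also comes from iteration. Botta Cantcheff \cite{BC} showed that the Schwarzschild metric in the canonical embedding fails at second order. Cambiaso and Urrutia \cite{CU} obtained slowly rotating solutions at first order, and Boudet et al.\ \cite{B1} studied linear perturbations of Schwarzschild in a metric-affine model. Exact solutions are known in cosmology \cite{EV,B2} and for locally $AdS_3\times\mathbb{R}$ black strings \cite{CCP}. Brito et al.\ \cite{Brito} recently found exact black holes in a model with Nieh-Yan and derivative couplings. That model has no Pontryagin term, and its connection equation is algebraic. We know of no exact spherical black hole whose torsion is produced by the Pontryagin coupling.

In this paper, no expansion in $v$ is made. We first determine the axial torsion without assuming any symmetry. We then eliminate the connection exactly for time-dependent spherical fields, in the presence of an axial current. With the resulting equations we classify the stationary vacua with a horizon, construct black holes with torsion, and integrate the canonical embedding. Our use of the shift current at the horizon follows Hui and Nicolis \cite{HN}. The idea of supporting hair by a linearly time-dependent scalar with vanishing radial current is due to Babichev and Charmousis \cite{BCh}.

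\section{Generalized CS Modified Gravity}

We use the signature $(-,+,+,+)$, $\epsilon_{0123}=1$, $e^{ab}=e^a\wedge e^b$ and $*1=e^{0123}$. With a cosmological constant included, the action is
\begin{equation}
S=\kappa\int(R^{ab}\wedge *e_{ab}-2\Lambda*1)+\frac12\int\theta\left[R^{ab}\wedge R_{ab}+2\mu\,d(e^a\wedge T_a)\right]+S_D ,
\label{action}
\end{equation}
where $T^a$ and $R^{ab}$ are the torsion and curvature of the Lorentz connection $\omega^{ab}$. The action of \cite{EA} has $\Lambda=0$ and $\mu=1/l^2$, and that of \cite{BC,AY} has $\Lambda=\mu=0$. We allow any real $\mu$. This also covers the connection equation as printed in \cite{EA}, which corresponds to $\mu=-1/l^2$.

The Dirac action $S_D$, with overall constant $k$ and axial current $A^a=\bar\psi\gamma_5\gamma^a\psi$, depends on torsion only through the term $-\kappa\int\cA\wedge e^a\wedge T_a$. Here and below
\begin{equation}
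\cA=-\frac{k}{4\kappa}A_ae^a,\qquad \varphi=\frac{\theta}{\kappa},\qquad p=d\varphi,\qquad P=\mu p+\cA,\qquad \nu=\frac{3\mu-\Lambda}{2},
\end{equation}
and the sign of $\gamma_5$ is chosen so that the spin term agrees with \cite{EA}. The stress-energy forms $\tau_a$ are defined by $\delta S_D=\int\delta e^a\wedge\tau_a$. Variation of $\omega^{ab}$, $e^a$ and $\theta$ gives
\begin{align}
\epsilon_{abcd}T^c\wedge e^d+p\wedge R_{ab}-P\wedge e_{ab}&=0,\label{conn}\\
\epsilon_{abcd}\Big(R^{bc}-\frac{\Lambda}{3}e^{bc}\Big)\wedge e^d+2\mu\,p\wedge T_a+\frac{\tau_a}{\kappa}&=0,\label{ein}\\
R^{ab}\wedge R_{ab}+2\mu\,d(e^a\wedge T_a)&=0.\label{pont}
\end{align}

\subsection{Interaction with Fermions}

The part of the torsion seen by fermions can be extracted without iteration. Multiply (\ref{conn}) by $\epsilon^{abfg}$ and take the wedge product with $e_g$ from the right. This gives
\[
2e^f\wedge e^a\wedge T_a+p\wedge\epsilon^{fabg}R_{ab}\wedge e_g-6P\wedge *e^f=0 .
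\]
By (\ref{ein}) and $p\wedge p=0$, the middle term equals $p\wedge(2\Lambda*e^f-\tau^f/\kappa)$. Writing $p\wedge\tau_a=t_a*1$, we obtain
\begin{equation}
e^a\wedge T_a=*\Big(2\nu p+3\cA+\frac{1}{2\kappa}t_ae^a\Big).
\label{axial}
\end{equation}
For $\mu=\Lambda=0$ in vacuum, this is the vanishing of the axial torsion noticed in \cite{CU}. In general it shows that \emph{in every vacuum solution the axial torsion is exactly $2\nu*p$, and the complete coupling of a test fermion to torsion is}
\begin{equation}
S_{int}=\frac{k}{4\kappa}(3\mu-\Lambda)\int A^av_a*1 .
\label{int}
\end{equation}
For the action of \cite{EA} the coefficient is $3k/4\kappa l^2$, which replaces the value $54k/\kappa l^2$ given there. It receives no corrections of higher order in $v$, and it vanishes for $\Lambda=3\mu$.

\section{Spherical Symmetry}

Let the space-time be $\Sigma\times S^2$, where $\Sigma$ is two-dimensional with co-frame $e^I$, $I=0,1$. On the unit sphere take a complex co-frame $\zeta$ with $d\zeta=i\bar\omega\wedge\zeta$ and $d\bar\omega=\Omega=\frac i2\zeta\wedge\bar\zeta$. The general $SO(3)$-invariant geometry is
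\begin{equation}
e^2+ie^3=r\zeta,\qquad \omega^{01}=w,\qquad \omega^{23}=\bar\omega+b,\qquad \omega^{I2}+i\omega^{I3}=(X^I+iY^I)\zeta .
\end{equation}
Here $r>0$ is a function on $\Sigma$, while $w$, $b$, $X=X_Ie^I$ and $Y=Y_Ie^I$ are 1-forms on $\Sigma$. They carry all eight invariant components of the contorsion. We take $\cA$ to be a given 1-form on $\Sigma$, as for a spherical distribution of fermions.

On $\Sigma$ we put $\vol=e^{01}$, $\epsilon_{01}=1$, $\star e^0=e^1$ and $\star e^1=e^0$, and a dot denotes the inner product. For 1-forms $M$ and $M'$,
\[
M\wedge\star M'=-M\!\cdot\!M'\,\vol,\qquad \epsilon_{IJ}M^Ie^J=-\star M,\qquad M\wedge e_I=(\star M)_I\vol,\qquad \epsilon_{IJ}M\wedge e^J=M_I\vol .
\]
Let $D$ be the covariant exterior derivative of $w$, and define
\[
\cD X^I=DX^I+bY^I,\qquad \cD Y^I=DY^I-bX^I,\qquad U=1-X\!\cdot\!X-Y\!\cdot\!Y .
\]
The structure equations give
\begin{gather*}
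R^{01}=dw+2X\!\cdot\!\star Y\,\Omega,\qquad R^{23}=db+U\Omega,\qquad R^{I2}+iR^{I3}=(\cD X^I+i\cD Y^I)\wedge\zeta,\\
T^I=De^I+2rY^I\Omega,\qquad T^2+iT^3=[dr+X+i(Y-rb)]\wedge\zeta .
\end{gather*}
Hence $e^a\wedge T_a=2(2rY-r^2b)\wedge\Omega$ and $R^{ab}\wedge R_{ab}=4d(b+X_I\cD Y^I-Y_I\cD X^I)\wedge\Omega$. Apart from the torsion-free Dirac term, the action becomes $8\pi\kappa\int_\Sigma L$ with
\begin{equation}
L=r^2dw+(U-\Lambda r^2)\vol+2r\epsilon_{IJ}\cD X^I\wedge e^J-p\wedge(b+X_I\cD Y^I-Y_I\cD X^I)-P\wedge(2rY-r^2b).
\label{L}
\end{equation}
Since $SO(3)$ is compact, the equations of (\ref{L}) are equivalent to the four-dimensional ones for invariant fields \cite{Palais,FT}. Variation of $b$, $w$, $X$ and $Y$ gives the components of (\ref{conn}):
\begin{align}
2r\star Y&=Up-r^2P,\label{eb}\\
r(dr+X)&=(X\!\cdot\!\star Y)\,p,\label{ew}\\
(dr+X)_I\vol+r\epsilon_{IJ}De^J+p\wedge\cD Y_I&=0,\label{eX}\\
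(rb-Y-r\star P)_I\vol+p\wedge\cD X_I&=0.\label{eY}
\end{align}

\subsection{Exact Torsion}

The fields $w$ and $b$ enter (\ref{L}) as Lagrange multipliers, and their constraints (\ref{eb}) and (\ref{ew}) contain no derivatives of $X$ or $Y$. This is what makes an exact solution possible. Define $u$ by $U=r^2(\mu+2u)$, and put
\begin{equation}
W=up-\tfrac12\cA,\qquad \lambda=1-W\!\cdot\!p,\qquad \sigma=p\cdot p,\qquad \rho=dr\cdot p,\qquad \Delta=1-\mu r^2-dr\cdot dr .
\end{equation}
For $\lambda\neq0$ the two constraints are equivalent to
\begin{equation}
Y=r\star W,\qquad X=-dr-\frac{W\!\cdot dr}{\lambda}\,p .
\label{XY}
\end{equation}
Inserting these into the definition of $U$ leaves one equation for $u$:
\begin{equation}
\mathcal{E}(u)\equiv r^2(2u-W\!\cdot\!W)+\frac{2\rho\,W\!\cdot dr}{\lambda}+\frac{\sigma(W\!\cdot dr)^2}{\lambda^2}-\Delta=0 .
\label{quartic}
\end{equation}
After multiplication by $\lambda^2$ this is a polynomial equation of degree at most four.

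Equations (\ref{eX}) and (\ref{eY}) are then a linear algebraic system for the four components of $w$ and $b$. Because these fields are multipliers, the determinant of the system is the Jacobian of the constraints with respect to $(X,Y)$. Eliminating $Y$, $X$ and $u$ in turn shows that this Jacobian is a nonzero multiple of $\lambda\,d\mathcal{E}/du$. Thus \emph{for any spherical metric, coupling field and axial current, each simple real root of (\ref{quartic}) with $\lambda\neq0$ gives exactly one solution of the connection equation, expressed in radicals.}

For $\cA=0$ we have $\lambda=1-u\sigma$, and (\ref{quartic}) reads
\begin{equation}
u(1+\lambda)\Big(r^2+\frac{\rho^2}{\lambda^2}\Big)=\Delta .
\label{ueq}
\end{equation}
Multiplication by $\sigma\lambda^2$ gives a quadratic equation for $\lambda^2$, whose non-negative root is
\begin{equation}
\lambda^2=\frac{r^2-\rho^2-\sigma\Delta+\sqrt{(r^2-\rho^2-\sigma\Delta)^2+4r^2\rho^2}}{2r^2}.
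\label{lam}
\end{equation}
Moreover $\lambda\,d\mathcal{E}/du=2(r^2\lambda^2+\rho^2/\lambda^2)>0$. Equation (\ref{ew}) gives $\rho=-\lambda X\!\cdot p$, so $\lambda=0$ is impossible if $\rho\neq0$. Therefore \emph{without fermions the connection equation has exactly two spherical solutions wherever $\sigma\rho\neq0$, one for each sign of $\lambda$.} The positive branch tends to the Levi-Civita connection as $v\to0$ and sums the expansion in $v$. The negative branch is invisible in that expansion. Two branches also occur in the metric-affine cosmologies of \cite{B2}.

\subsection{Effective Action}

Once the constraints hold, $w$ and $b$ drop out of the action. We may then set $b=0$ and replace $D$ by the Levi-Civita derivative $\nabla$ of $\Sigma$, whose curvature scalar is $\mathcal{R}$. Up to an exact form, the effective Lagrangian to all orders in $v$ and $A^a$ is
\begin{equation}
L_{eff}=\Big[\tfrac12r^2\mathcal{R}+r^2(2u+\mu-\Lambda)-2X\!\cdot dr+2r^2P\!\cdot\!W\Big]\vol+2p\wedge Y_I\nabla X^I ,
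\label{Leff}
\end{equation}
where $X$, $Y$ and $u$ are given by (\ref{XY}) and (\ref{quartic}).

As a check, we expand the positive branch on a Schwarzschild-(anti-)de Sitter background of mass $m$. At lowest order $u=m/r^3-\nu/3$ and $\nabla X^I=-r(u+\nu-\mu)e^I$. The terms quadratic in $p$ and $\cA$ are
\[
r^2\left[W\!\cdot\!W+2\cA\cdot W+2(u+\nu)\,p\cdot W\right]\vol=r^2\left[\Big(\frac{3m^2}{r^6}-\frac{\nu^2}{3}\Big)\sigma-\nu\cA\cdot p-\frac34\cA\cdot\cA\right]\vol .
\]
The mixed term agrees with (\ref{int}). That $\theta$ acquires dynamics from the connection is known for each coupling separately \cite{MT,B1}. Here the two contributions have opposite signs, and the kinetic term has the ghost sign where $|\nu|r^3<3|m|$.

\section{Black Holes}

From now on there are no fermions. We put
\[
n=\star p,\qquad \alpha=X\!\cdot p,\qquad \beta=X\!\cdot n,\qquad V=1-X\!\cdot\!X ,
\]
so that $n\cdot n=-\sigma$, $p\wedge n=-\sigma\,\vol$ and $\sigma X=\alpha p-\beta n$. The constraints become
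\begin{equation}
Y=run,\qquad dr=u\alpha p-X,\qquad V=r^2[\mu+u(1+\lambda)].
\label{cons}
\end{equation}
Variation of $e^I$ in (\ref{L}) gives the first of the following equations, and (\ref{eY}) then gives the second:
\begin{equation}
\cD X^I=-r(u+\nu-\mu)e^I-\mu ru\,p^Ip,\qquad b=(2u+\nu)n .
\label{ee}
\end{equation}
The equation of $r$ need not be imposed. By diffeomorphism invariance, its product with $dr$ vanishes when all the other equations hold, and we consider only solutions with $dr\neq0$ on a dense set.

The equation of $\varphi$ is $dJ=0$, where
\begin{align*}
J&=b+X_I\cD Y^I-Y_I\cD X^I+\mu(2rY-r^2b)\\
&=d(X\!\cdot\!Y)+(U+2Y\!\cdot\!Y-\mu r^2)b-2Y_I\cD X^I+2\mu rY .
\end{align*}
Since $U+2Y\!\cdot\!Y-\mu r^2=2r^2u\lambda$, equations (\ref{cons}) and (\ref{ee}) turn it into
\begin{equation}
d(r^2Kn)=0,\qquad K=u\,[u+\nu+\lambda(2u+\nu)].
\label{scalar}
\end{equation}
Next we evaluate $dV=-2X_I\cD X^I+2(X\!\cdot\!Y)b$ with (\ref{ee}), and use $\beta n=\alpha p-\sigma X$ and $X=u\alpha p-dr$. The same function $K$ appears:
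\begin{equation}
d[r^2u(1+\lambda)]+2r[\lambda(2u+\nu)-u]\,dr=2rK\alpha\,p .
\label{mass}
\end{equation}

Where $\sigma\neq0$, the forms $p$ and $n$ are a basis, and
\begin{equation}
\sigma\,dr=\beta n-\lambda\alpha p,\qquad \alpha^2-\beta^2=\sigma(1-V).
\label{basis}
\end{equation}
We trade $w$ for the 1-form $\varpi=\varpi_pp+\varpi_nn$ defined by $Dp^I=\ell p^I+\varpi n^I$ with $\ell=d\sigma/2\sigma$. Then also $Dn^I=\ell n^I+\varpi p^I$. Contracting the first equation of (\ref{ee}) and equation (\ref{eX}) with $p$ and $n$, we find
\begin{align}
d\alpha-\alpha\ell-\beta\varpi&=-r(u+\nu-\mu\lambda)\,p,\label{da}\\
d\beta-\beta\ell-\alpha\varpi&=-r[\lambda(2u+\nu)-u-\mu]\,n,\label{db}\\
r\varpi\wedge n+[r(2-\lambda)\ell+\sigma\,d(ru)]\wedge p&=(2u+\nu)\beta\,p\wedge n,\label{X1}\\
r(dn-\ell\wedge n-\lambda\varpi\wedge p)&=\sigma(3u+\nu)\alpha\,\vol .\label{X2}
\end{align}
Together with (\ref{cons}), (\ref{scalar}), (\ref{basis}) and $b=(2u+\nu)n$, these form the complete vacuum system.

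\subsection{Stationary Solutions with a Horizon}

Let the fields be real analytic on a connected $\Sigma$, with $r$ not constant. We call the solution stationary if there is a vector field $\xi$ on $\Sigma$ that is timelike somewhere and preserves the metric, the torsion and $p$. We say that it has a Killing horizon if $\xi\cdot\xi=0$ at some point. The field $\varphi$ itself need not be invariant, but $q=p(\xi)$ is constant. By (\ref{scalar}), $Q=r^2Kn(\xi)$ is constant too. At the horizon $\star\xi=\pm\xi$, and so $n(\xi)=\mp q$ there.

If $p\equiv0$, the torsion vanishes and Birkhoff's theorem applies. Let $p\not\equiv0$. We first show that $K\equiv0$.

Suppose that $q=0$. Evaluation at the horizon gives $Q=0$. Where $\xi$ is timelike and $p\neq0$, the condition $p(\xi)=0$ forces $n(\xi)\neq0$. Hence $K$ vanishes on an open set, and so everywhere.

Suppose that $q\neq0$. Contracting (\ref{mass}) with $\xi$ gives $K\alpha=0$. If $K\not\equiv0$, then $\alpha\equiv0$ and $\rho=-\lambda\alpha=0$. Both $p$ and $\xi$ are then orthogonal to $dr$, so they are parallel and $n(\xi)\equiv0$. This contradicts $n(\xi)=\mp q$ at the horizon.

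By analyticity, one of the two factors of $K$ vanishes identically. If $u\equiv0$, equation (\ref{mass}) requires $\nu=0$. Then $Y=b=0$, $X=-dr$ and $De^I=0$, so there is no torsion. Since $V=\mu r^2$, the space-time has constant curvature $\mu=\Lambda/3$, and $\theta$ is unrestricted.

Now let $u\not\equiv0$, so that $\lambda(2u+\nu)=-(u+\nu)$. Then $2u+\nu\not\equiv0$, and on a dense open set
\begin{equation}
\lambda=-\frac{u+\nu}{2u+\nu},\qquad \sigma=\frac{3u+2\nu}{u(2u+\nu)},\qquad V=r^2\Big(\mu+\frac{u^2}{2u+\nu}\Big).
\label{branch}
\end{equation}
All invariants are locally functions of $r$, and a prime denotes $d/dr$. Equation (\ref{mass}) becomes $V'=2r(2u+\nu+\mu)$, that is,
\begin{equation}
(u+\nu)\,[ruu'-(2u+\nu)(3u+\nu)]=0 .
\label{ode}
\end{equation}
The constant $u=-2\nu/3\neq0$ does not solve this equation, so $\sigma\not\equiv0$.

The root $u\equiv-\nu$ is not stationary. For this root $\lambda=0$, $\sigma=1/u$ and $dr=u\beta n$, so that $\beta\not\equiv0$, $n(\xi)=0$ and $q\neq0$. Equation (\ref{X1}) gives $r\varpi_p=2u\beta$, and (\ref{da}) then gives $\xi(\alpha)=2u\beta^2q/r\not\equiv0$, a contradiction. The other factor of (\ref{ode}) integrates to
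\begin{equation}
r^6(3u+\nu)^2=c_1(2u+\nu)^3 .
\label{cubic}
\end{equation}

It remains to find the metric. With $\xi=\partial_t$ and $F=dr\cdot dr$ we write it locally as
\begin{equation}
ds^2=-N^2F\,dt^2+\frac{dr^2}{F}+r^2d\Omega^2,\qquad \vol=N\,dr\wedge dt .
\label{metric}
\end{equation}
Contracting $p\wedge n=-\sigma\vol$ with $\xi$ and using (\ref{basis}) gives $q=N\beta$ and $n(\xi)=N\lambda\alpha$. Invariance of $n$ then gives $dn=N^{-1}(N\lambda\alpha)'\,\vol$.

The right-hand sides of (\ref{da}) and (\ref{db}) are now $\lambda V'p/2$ and $V'n/2$. Define
\[
\hat\alpha=\frac1\sigma\Big(\alpha'-\frac{\alpha\sigma'}{2\sigma}\Big),\qquad \hat\beta=\frac1\sigma\Big(\beta'-\frac{\beta\sigma'}{2\sigma}\Big).
\]
The second relation in (\ref{basis}) implies $\alpha\hat\alpha-\beta\hat\beta=-V'/2$. With this identity, the four components of (\ref{da}) and (\ref{db}) state that $\varpi_p+\lambda\hat\beta$ and $\varpi_n-\hat\alpha$ vanish when multiplied by $\alpha$ or by $\beta$. As $dr\neq0$, they are equivalent to
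\begin{equation}
\varpi=-\lambda\hat\beta\,p+\hat\alpha\,n .
\label{varpi}
\end{equation}
We substitute this into (\ref{X1}) and (\ref{X2}), using $u\sigma=1-\lambda$ and $\beta'=-\beta N'/N$. They become, respectively,
\[
\beta\Big[\frac{r(\lambda N)'}{N}-\sigma(3u+\nu)\Big]=0,\qquad \alpha\Big[\frac{r(\lambda N)'}{N}-\sigma(3u+\nu)\Big]=0 .
\]
So the bracket vanishes. By (\ref{branch}) and (\ref{ode}) this means
\[
\frac{(\lambda N)'}{\lambda N}=-\frac{u'}{u+\nu}-\frac{u'}{2u+\nu}.
\]
Integrating, and using $\sigma F=\lambda^2\alpha^2-\beta^2$ from (\ref{basis}), we arrive at
\begin{equation}
\begin{gathered}
N^2=c_2\frac{2u+\nu}{(u+\nu)^4},\qquad \beta=\frac qN,\qquad \alpha^2=\beta^2+\sigma(1-V),\\
F=\lambda^2(1-V)-\frac{u^2\beta^2}{2u+\nu},\qquad p=q\,dt-\frac{\lambda\alpha}{F}\,dr .
\end{gathered}
\label{sol}
\end{equation}
The constant $c_2$ only fixes the scale of $t$.

Conversely, take any root $u(r)$ of (\ref{cubic}) on an interval where these expressions are finite, $N^2>0$, $\alpha^2>0$ and $\sigma\lambda F\neq0$. Then $n=N\lambda\alpha\,dt-\beta\,dr/F$, and (\ref{basis}) holds. Define the connection by (\ref{cons}), (\ref{varpi}) and $b=(2u+\nu)n$. The calculation above shows that (\ref{da})--(\ref{X2}) hold, and (\ref{scalar}) holds because $K=0$. So these fields solve all the field equations.

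We have proved the following classification. \emph{An analytic stationary spherical vacuum with a Killing horizon and non-constant $r$ is one of the following:
(i) Schwarzschild-(anti-)de Sitter space with constant $\theta$ and no torsion;
(ii) for $\Lambda=3\mu$, the torsion-free space of constant curvature $\mu$;
(iii) a member of the family (\ref{branch}), (\ref{cubic}), (\ref{metric}), (\ref{sol}).}

For $q\neq0$, the zeros of $F$ in (iii) are only coordinate singularities. In the coordinates $(\varphi,r)$ we have $n=(\sigma dr+\lambda\alpha\,d\varphi)/\beta$, and the metric of $\Sigma$ is
\begin{equation}
-\frac{1}{\beta^2}\left(F\,d\varphi^2+2\lambda\alpha\,d\varphi\,dr+\sigma\,dr^2\right),
\label{reg}
\end{equation}
with determinant $-1/\beta^2$. The metric, the connection and $\theta$ are thus all analytic across $F=0$.

\subsection{Black Holes with Torsion}

We call a solution asymptotically flat or (anti-)de Sitter if $N\to1$ and $F=1-H^2r^2+o(1)$ as $r\to\infty$, with $H^2$ zero or of either sign. By (\ref{cubic}) there are two possible behaviours at large $r$. In the first, $|u|$ grows like $r^6$. Then $|F|$ grows at least like $r^8$, which is not allowed. In the second, $\nu\neq0$ and $u\to-\nu/3$.

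In the second case we put $2u+\nu=\nu z/3$ and normalize $N\to1$. With the constants $r_0^3$ and $E=\nu q^2/9$, the solution becomes
\begin{gather}
ds^2=-\frac{64f}{z(3+z)^2}\,dt^2+\frac{4z^2}{(3+z)^2f}\,dr^2+r^2d\Omega^2,\qquad r^3(1-z)=r_0^3z^{3/2},\label{bh}\\
f=1-V-\frac{3E}{256}(9-z^2)^2,\qquad V=r^2\Big[\frac{H^2}{4}+\frac{\nu(9-z)(1-z)}{12z}\Big],\qquad H^2=6\mu-\frac{2\Lambda}{3}.
\end{gather}
The remaining quantities are
\begin{equation}
\lambda=-\frac{3+z}{2z},\qquad \sigma=-\frac{9(1+z)}{\nu z(3-z)},\qquad \alpha^2=-\sigma(V-1+E\chi),\qquad \chi=\frac{(3+z)^4(3-z)}{256(1+z)} .
\end{equation}
Since $\lambda<0$, these solutions lie on the branch of (\ref{lam}) that the expansion in $v$ does not reach. At large $r$ we have $z=1-r_0^3/r^3+O(r^{-6})$, which gives
\begin{equation}
N^2=1+O(r^{-6}),\qquad F=4-3E-H^2r^2-\frac{2M}{r}+O(r^{-3}),\qquad M=\Big(\frac{4\nu}{3}+\frac{3H^2}{4}\Big)r_0^3 .
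\label{asym}
\end{equation}
The asymptotic condition therefore requires $E=1$. This is possible only for $\nu>0$, and it fixes $q^2=9/\nu$, so the hair is secondary. Flat asymptotics further requires $\Lambda=9\mu$, and then $\nu=-3\mu$.

We must still show that horizons occur while $\alpha$ stays real. Let $E=1$, $r_0>0$ and $s=\nu r_0^2$. As $r$ runs over $(0,\infty)$, $z$ increases from $0$ to $1$, and $\sigma<0$. We have
\begin{equation}
V=\frac{H^2r^2}{4}+\frac{s}{12}(9-z)(1-z)^{1/3},\qquad 1-\chi=\frac{(1-z)^2(13+39z+11z^2+z^3)}{256(1+z)} .
\end{equation}
The cubic in the last numerator is at most $32(1+z)$. The whole numerator equals $13(1+z)-z^2(54-18z-9z^2-z^3)$. Hence, for $0<z<1$,
\begin{equation}
1-\chi\le\frac{(1-z)^2}{8},\qquad 1-\chi\le\frac{13}{256}.
\label{bounds}
\end{equation}

Consider first $\Lambda=9\mu<0$, so that $H=0$, and take $s\ge3/16$. Then $V\ge(1-z)^{1/3}/8>1-\chi$, and so $\alpha^2>0$ for all $r>0$. The function $f$ has positive derivative in $z$ and runs from $13/256-3s/4<0$ to $1/4$. There is therefore exactly one horizon, and it is non-degenerate.

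The chart (\ref{reg}) covers all $r>0$. Since $\rho=-\lambda\alpha$ never vanishes, time can be oriented so that $r$ decreases to the future along the timelike direction $\nabla\varphi$. The region $f<0$ is then future trapped. It ends at a curvature singularity at $r=0$, where the sectional curvature $(1-F)/r^2$ diverges. By (\ref{axial}), the torsion is nonzero everywhere. In terms of (\ref{asym}), the condition on $s$ reads $M\ge1/(16\sqrt{-\mu})$.

Combining this with the classification, we conclude that \emph{analytic, stationary, spherical and asymptotically flat black holes with torsion exist if and only if $\Lambda=9\mu<0$. They are all of the form (\ref{bh}), and there is one for every $M\ge1/(16\sqrt{-\mu})$.} In particular, \emph{for $\mu=\Lambda=0$ the only asymptotically flat black hole in this class is Schwarzschild with constant $\theta$.}

De Sitter solutions need no tuning of the couplings. Take the action of \cite{EA}, with $\Lambda=0$ and $\mu=1/l^2$. Then $\nu=3/2l^2$, $H^2=6/l^2$ and
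\[
V=\frac{s\,(9+2z+z^2)}{12(1-z)^{2/3}}>\frac{3s}{4}.
\]
For $s>13/192$, the second bound in (\ref{bounds}) gives $\alpha^2>0$ for all $r>0$. Also $f<0$ near $z=0$ and near $z=1$. On the other hand,
\[
f\big|_{z=1/2}=\frac{421}{4096}-\frac{41}{48}\,2^{2/3}s ,
\]
which is positive for $s\le3/40$. So \emph{for $13/192<s\le3/40$ the action of \cite{EA} has exact black holes with torsion, with a static region between a black hole horizon and a cosmological horizon.} They approach de Sitter space of radius $l/\sqrt6$, although the action has no cosmological constant. With the time orientation above, the chart (\ref{reg}) crosses the future black hole horizon and the past cosmological horizon.

\subsection{Canonical Embedding}

Finally we determine what replaces the Schwarzschild solution of \cite{JP} in the first-order theory. Let $\mu=\Lambda=0$ and $\varphi=qt$ in a static metric, with $q\neq0$, and take the branch $\lambda>0$. Then $\alpha=0$, $F=1-V$ and $\beta^2=-\sigma(1-V)$. Equation (\ref{da}) gives $\varpi=ru\,p/\beta$. Equations (\ref{scalar}) and (\ref{X2}) hold identically, and (\ref{db}) reduces to (\ref{mass}). What remains of (\ref{mass}) and (\ref{X1}) is
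\[
(1+\lambda)\frac{ru'}{u}+r\lambda'=-6\lambda,\qquad \frac{r^2u}{1-V}+\frac{(2-\lambda)r\lambda'}{2(\lambda-1)}-\frac{\lambda ru'}{2u}+3(1-\lambda)=0 .
\]
With $V=r^2u(1+\lambda)$ these become
\begin{equation}
\frac{rV'}{V}=-\frac{2(2\lambda-1)}{1+\lambda},\qquad \frac{r\lambda'}{\lambda-1}=-\frac{3-2V}{1-V}.
\label{can}
\end{equation}
The ratio of the two equations is separable, and we find
\begin{equation}
(\lambda-1)(\lambda+1)^3(1-V)=cV^3,\qquad -g_{tt}=-\frac{q^2}{\sigma}=\frac{q^2V}{r^2(\lambda^2-1)} .
\end{equation}
The radius follows from (\ref{can}) by a quadrature. At large $r$ we have $V\simeq2m/r$, and $g_{tt}\to-1$ fixes $c=q^2/m^2$.

For $m>0$, both $V$ and $\lambda$ increase inwards, and $\lambda\to\infty$ as $V\to1$. In this limit $d\ln r/dV\to-1/4$, so the end point lies at a radius $r_*>0$. Near it, $V$, $r$ and $\sqrt{-g_{tt}}$ are analytic functions of $1/\lambda$, with $1-V\sim r-r_*\sim\lambda^{-4}$ and $\sqrt{-g_{tt}}\sim\lambda^{-1}$. The proper distance to $r_*$ is thus $x\sim\lambda^{-2}$, and $\sqrt{-g_{tt}}\sim x^{1/2}$. The curvature of $\Sigma$ diverges as $1/4x^2$. Hence \emph{for every $q\neq0$, however small, the positive-mass solution in the canonical embedding ends at a naked curvature singularity instead of a horizon.}

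\section{Conclusion}

The torsion and effective action of generalized CS modified gravity were given in \cite{EA} to first order in the CS velocity. We have shown that the coupling of test fermions to any vacuum solution is given exactly by (\ref{int}). In spherical symmetry the entire connection follows from a quartic equation, which is quadratic in $\lambda^2$ in the absence of fermions, and the effective action is (\ref{Leff}) to all orders.

The exact solution has a second branch, on which the asymptotically flat and de Sitter black holes with torsion lie. They exist only if $3\mu>\Lambda$. The original first-order CS theory has none of them, and there the failure of the canonical embedding found in \cite{BC} develops into a naked singularity.

The classification assumes spherical symmetry and analyticity, and the asymptotically flat black holes need a tuned cosmological constant and a negative $\mu$. We have not studied the stability of the new solutions. The sign of the induced kinetic term near a Schwarzschild black hole shows that it cannot be taken for granted. Their stability and their rotating counterparts remain open.

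\end{document}
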